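\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent{\bf #1.}\rm}{\hspace*{\fill}$\Box$\par\medskip}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\QX}{\mathfrak Q_X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

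\title{Inverse spectral problems for Dirac operators\\ with distributional matrix potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-adjoint Dirac operators on $(0,1)$ with separated boundary conditions and an $r\times r$ potential whose Fourier coefficients lie in a Banach sequence lattice $X$ with the Fatou property. For $X=\ell_2$, the eigenvalues and norming matrices were characterized by Mykytyuk and Puyda. We prove that their characterization, with $\ell_2$ replaced by $X$, holds if $X\subset c_0$ and the discrete Hilbert transform is bounded on $X$. For every other $X$ it fails, already when $r=1$. In particular, it holds for all $\ell_p$, $1<p<\infty$, although for $p>2$ the potentials need not be functions or measures. We also show that the spectral map is bi-Lipschitz on bounded sets, and we reconstruct the potential.
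\end{abstract}

\section{Introduction}

The spectral data of Dirac operators on a finite interval are well understood when the potential is a function. Scalar potentials in $L_p$, $1\le p<\infty$, were treated by Albeverio, Hryniv and Mykytyuk \cite{AHM}. For matrix potentials in $L_2$, Mykytyuk and Puyda \cite{MP}, building on \cite{MT}, characterized the data by three conditions: $\ell_2$ asymptotics, a count of multiplicities, and completeness of a system of exponentials. Puyda extended this to $L_p$ \cite{P1} and to general boundary conditions \cite{P2}. His description uses $o(1)$ asymptotics and a fourth condition, which places the Fourier transform of the spectral measure, less that of the free one, in $L_p(-1,1)$.

For scalar potentials, uniform stability of the inverse problem was proved by Hryniv \cite{Hr}. Recent work on the scalar $L_2$ case includes the analytic isomorphisms of Korotyaev and Zhang \cite{KZ} and the two-sided estimates on the half-line of Bessonov and Gubkin \cite{BG}. Bondarenko \cite{Bo} proved uniform stability for matrix Sturm--Liouville operators under a lower Riesz basis bound, and we use a condition of the same kind.

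Much less is known for distributions. Scalar periodic potentials with Fourier coefficients in $\ell_p$, $p>2$, occur in the work of Kappeler and Molnar \cite{KM} on Birkhoff coordinates. Mityagin and Siegl \cite{MS} recently localized the spectrum and proved the Riesz basis property for scalar, not necessarily self-adjoint, potentials with coefficients $O(|n|^{-\gamma})$, $\gamma>0$. We know of no characterization of the spectral data for such classes, even in the scalar case.

In this paper we find all sequence lattices that can replace $\ell_2$ in the main theorem of \cite{MP}, and we solve the inverse problem for each of them.

\subsection{Setting of the problem}

We write $M_r$ for the complex $r\times r$ matrices, $I$ for the unit matrix, and $|\cdot|$ for Euclidean and operator norms. Put $\mathbb H:=L_2((0,1),\mathbb C^{2r})$ and $\mathfrak Q:=L_2((0,1),M_r)$. For $q\in\mathfrak Q$, let $u_q(x,\lambda)$ solve
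\[
\vartheta u'+\mathbf qu=\lambda u,\quad u(0)=I_{2r},\qquad
\vartheta:=\frac1i\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\mathbf q:=\begin{pmatrix}0&q\\q^*&0\end{pmatrix}.
\]

By a \emph{sequence lattice} we mean a Banach space $X$ of complex sequences on $\mathbb Z$ with the following properties. It contains the finitely supported sequences. If $a\in X$ and $|b_n|\le|a_n|$, then $b\in X$ and $\|b\|_X\le\|a\|_X$. Finally, closed balls of $X$ are closed under pointwise limits (the Fatou property). Let $\QX$ be the space of formal series
\[
q=\sum_{n\in\mathbb Z}q_ne^{2\pi inx},\qquad q_n\in M_r,\qquad \|q\|_X:=\|(|q_n|)_n\|_X<\infty .
\]

Let $q^{(N)}$ be the partial sum over $|n|\le N$. We call $q$ \emph{regular} if $u_{q^{(N)}}(\cdot,0)$ converges uniformly on $[0,1]$. The limit $u$ satisfies $u^*\vartheta u=\vartheta$, so it is invertible. Fix a unitary $U\in M_r$ and define an operator in $\mathbb H$ by
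\begin{gather*}
T_q(uw):=\vartheta uw',\\
D(T_q):=\{y=uw\mid w\in W_2^1,\ y_1(0)=y_2(0),\ y_1(1)=Uy_2(1)\}.
\end{gather*}
For $q\in\mathfrak Q$ this is the usual operator $\vartheta\frac d{dx}+\mathbf q$, and \cite{MP} deals with $U=I$. In general, $T_q$ is the norm resolvent limit of $T_{q^{(N)}}$. Any separated self-adjoint conditions take this form after $y_2$ is multiplied by a constant unitary matrix.

For regular $q$ put $u_q(x,\lambda):=u(x)w(x,\lambda)$, where $\vartheta w'=\lambda u^*uw$ and $w(0)=I_{2r}$. This function is of exponential type in $\lambda$, and it is the locally uniform limit of $u_{q^{(N)}}$. Set
\[
\varphi_q:=\frac{u_q}{\sqrt2}\binom II,\qquad \psi_q:=\frac{iu_q}{\sqrt2}\binom I{-I},\qquad
s_q(\lambda):=(I,\,-U)\varphi_q(1,\lambda).
\]
The Weyl function is $m_q(\lambda):=-s_q(\lambda)^{-1}(I,\,-U)\psi_q(1,\lambda)$. Its poles are the distinct eigenvalues $\lambda_j$ of $T_q$, numbered increasingly with $\lambda_0\le0<\lambda_1$. The \emph{norming matrices} are $\alpha_j:=-\operatorname{res}_{\lambda_j}m_q$, and $\fa_q:=((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ are the \emph{spectral data}.

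Write $U=\sum_{k=1}^le^{2i\gamma_k}P_k$, where $-\frac\pi2<\gamma_1<\dots<\gamma_l\le\frac\pi2$ and the $P_k$ are the spectral projectors of $U$. Then $m_0(\lambda)=-\sum_k\cot(\lambda-\gamma_k)P_k$. So the free data $\fa_0$ consist of the points $\zeta_{n,k}:=\pi n+\gamma_k$ with the matrices $P_k$.

\subsection{Main results}

Below, $\fa=((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ is any sequence in which the $\lambda_j$ increase strictly from $-\infty$ to $+\infty$, $\lambda_0\le0<\lambda_1$, and $0\ne\alpha_j\ge0$. We put $\mu^\fa:=\sum_j\alpha_j\delta_{\lambda_j}$. Cut the real line at the midpoints between consecutive free eigenvalues. Let $\Delta_{n,k}$ be the resulting interval, closed on the right, that contains $\zeta_{n,k}$, and let $\Delta_n:=\bigcup_k\Delta_{n,k}$. We measure the deviation of $\fa$ from $\fa_0$ by the sequence $d(\fa)=(d_n)$,
\[
d_n:=\sum_{k=1}^l\Bigl(\sum_{\lambda_j\in\Delta_{n,k}}|\lambda_j-\zeta_{n,k}|+\Bigl|P_k-\sum_{\lambda_j\in\Delta_{n,k}}\alpha_j\Bigr|\Bigr).
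\]

\begin{definition}
A sequence lattice $X$ is admissible if $X\subset c_0$ and the discrete Hilbert transform $(\sH a)_n:=\sum_{k\ne n}a_k/(n-k)$ is bounded on $X$.
\end{definition}

\begin{theorem}\label{T1}
Let $X$ be admissible. Then every $q\in\QX$ is regular. A sequence $\fa$ equals $\fa_q$ for some $q\in\QX$ if and only if
\begin{itemize}
\item[$(A_1)$] $d(\fa)\in X$;
\item[$(A_2)$] $\sum_{|n|\le N}\sum_{\lambda_j\in\Delta_n}\rank\alpha_j=(2N+1)r$ for all large $N$;
\item[$(A_3)$] the functions $e^{i\lambda_jt}v$, $j\in\mathbb Z$, $v\in\Ran\alpha_j$, span a dense subspace of $L_2((-1,1),\mathbb C^r)$.
\end{itemize}
\end{theorem}

For $X=\ell_2$ and $U=I$ this is \cite[Theorem 1.1]{MP}; the bound on the number of points in $\Delta_n$ required there follows from $(A_2)$. For $r=1$, condition $(A_3)$ follows from the other two (Lemma \ref{Lfred}). The hypothesis on $X$ is the best possible.

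\begin{theorem}\label{T2}
Let $X$ be any sequence lattice, $r=1$ and $U=1$. Suppose that the spectral data of the regular potentials in $\QX$ are exactly the sequences satisfying $(A_1)$--$(A_3)$. Then $X$ is admissible.
\end{theorem}

For example, consider the space with norm $\|((1+|n|)^\gamma a_n)\|_{\ell_p}$, where $1\le p\le\infty$ and $\gamma\in\mathbb R$. It is admissible precisely when
\[
1<p<\infty,\qquad 0\le\gamma<1-1/p
\]
(see \cite{HMW} for the boundedness of $\sH$). The case $p=2$ gives the Sobolev classes $W_2^\gamma$, $0\le\gamma<\frac12$. The Lorentz spaces $\ell_{p,s}$, $1<p<\infty$, $1\le s\le\infty$, are admissible as well. For $p>2$, the class $\mathfrak Q_{\ell_p}$ contains distributions that are not measures, by the Paley--Zygmund theorem (see \cite{MS}). These are not covered by \cite{MP,P1,P2}.

To state the stability result, let $\PW$ be the Paley--Wiener space of entire $\mathbb C^r$-valued functions of exponential type at most $1$, with $\|F\|^2:=\frac1\pi\int_{\mathbb R}|F|^2$. Put $J_n:=(\pi n,\pi n+\pi)$ and
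\begin{gather*}
\varkappa(\fa):=\inf_{F\in\PW,\ \|F\|=1}\int F^*\,d\mu^\fa F,\qquad
g_\fa(\lambda):=\int\frac{d(\mu^\fa-\mu^{\fa_0})(\tau)}{1+(\lambda-\tau)^2},\\
\dist_X(\fa,\tilde\fa):=\bigl\|(\|g_\fa-g_{\tilde\fa}\|_{L_2(J_n)})_n\bigr\|_X .
\end{gather*}
The number $\varkappa(\fa)$ quantifies $(A_3)$. The distance needs no pairing of eigenvalues, so multiple eigenvalues are allowed to split.

\begin{theorem}\label{T3}
Let $X$ be admissible. The map $q\mapsto\fa_q$ is injective on $\QX$. For all $R,\varkappa_0>0$ there is $C$ such that the following holds for $q,\tilde q\in\QX$.
\begin{itemize}
\item[$(i)$] If $\|q\|_X,\|\tilde q\|_X\le R$, then $\varkappa(\fa_q)\ge1/C$ and
\[
\|d(\fa_q)\|_X\le C\|q\|_X,\qquad \dist_X(\fa_q,\fa_{\tilde q})\le C\|q-\tilde q\|_X.
\]
\item[$(ii)$] If $\|d(\fa)\|_X\le R$ and $\varkappa(\fa)\ge\varkappa_0$ for $\fa=\fa_q$ and $\fa=\fa_{\tilde q}$, then
\[
\|q\|_X\le C\|d(\fa_q)\|_X,\qquad \|q-\tilde q\|_X\le C\dist_X(\fa_q,\fa_{\tilde q}).
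\]
\end{itemize}
\end{theorem}

We call $H\in L_2((-1,1),M_r)$ an \emph{accelerant} if $H(-x)=H(x)^*$ and the operator $f\mapsto f+\int_0^1H(\cdot-t)f(t)\,dt$ is positive definite in $L_2((0,1),\mathbb C^r)$. The Krein equation
\begin{equation}\label{Krein}
R_H(x,t)+H(x-t)+\int_0^xR_H(x,s)H(s-t)\,ds=0,\qquad0\le t\le x\le1,
\end{equation}
is then uniquely solvable, and $\Theta(H):=iR_H(\cdot,0)$ belongs to $\mathfrak Q$ \cite{MP}.

\begin{theorem}\label{T4}
Let $X$ be admissible, $q\in\QX$ and $\fa=\fa_q$. For large $N$,
\begin{equation}\label{HN}
H_N(x):=\frac{e^{2|x|}}\pi\int_{-N}^Ne^{2i\lambda x}g_\fa(\lambda)\,d\lambda,\qquad|x|<1,
\end{equation}
is an accelerant. The potentials $\Theta(H_N)$ are bounded in $\QX$, and their Fourier coefficients converge to those of $q$ uniformly.
\end{theorem}

The main new step is Proposition \ref{Pmain}, which estimates a potential through its accelerant with constants that do not involve $L_2$ norms. Its proof combines the Krein equation with a division of $(0,1)$ into short intervals, in the spirit of layer stripping \cite{SW}. We use the $L_2$ theory of \cite{MP} as an input.

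\begin{remark}\rm
For $p\ne2$, the space $L_p$ is not of the form $\QX$. So our theorems do not contain the $L_p$ characterizations of \cite{P1,P2}. We also do not treat non-separated boundary conditions.
\end{remark}

\section{Direct spectral analysis}

In Sections 2 and 3 the lattice $X$ is admissible. Constants $C$ and $c$ depend only on $X$, $r$, $U$ and the bounds named in the statement at hand. We write
\[
\widehat f(\lambda):=\int e^{-2i\lambda x}f(x)\,dx,\qquad \jb\xi:=1+|\xi|,\qquad f_J:=1_Jf .
\]
We use the function spaces $\bX$, $\bY$, the exponents $\rho\in(1,2)$, $t>2$, $\eta>0$, and the operators $\cM$, $\cM_\rho$, $\Pi_J$, $\mathcal P$ of Appendix \ref{app}. The norm $\|\widehat q\|_\bX$ is equivalent to $\|q\|_X$. The norm $[f]:=\|\widehat f\|_\bY$ is weaker and is invariant under $f\mapsto e^{i\lambda x}f$ and $f\mapsto f^*$. The letter $\bZ$ stands for either $\bX$ or $\bY$.

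\subsection{Basic properties of the operator $T_q$}

Define $\Phi_q(\lambda):\mathbb C^r\to\mathbb H$ by $\Phi_q(\lambda)v:=\varphi_q(\cdot,\lambda)v$. This operator is injective. The Lagrange identity
\begin{equation}\label{Lag}
u_q(x,\bar\nu)^*\vartheta u_q(x,\lambda)=\vartheta+(\lambda-\nu)\int_0^xu_q(s,\bar\nu)^*u_q(s,\lambda)\,ds
\end{equation}
passes to regular $q$ by a limit.

\begin{lemma}\label{Lop}
Let $q$ be regular. Then $T_q$ is self-adjoint with compact resolvent, and its eigenvalues are the zeros of $\det s_q$. The eigenprojector at $\lambda_j$ is $\Phi_q(\lambda_j)\alpha_j\Phi_q(\lambda_j)^*$, and
\begin{equation}\label{Imm}
\Im m_q(\lambda+i)=\sum_j\frac{\alpha_j}{1+(\lambda-\lambda_j)^2},\qquad\lambda\in\mathbb R .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite[Theorem 2.1]{MP}. Since $(T_quw\,|\,u\tilde w)=\int_0^1\tilde w^*\vartheta w'$, the operator is symmetric. Its eigenvalues are the zeros of $\det s_q$, so these zeros are real. At any other $\lambda$, variation of constants gives
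\begin{align*}
(T_q-\lambda)^{-1}f={}&\Phi_q(\lambda)m_q(\lambda)\Phi_q(\bar\lambda)^*f
+\psi_q(x,\lambda)\int_0^x\varphi_q(s,\bar\lambda)^*f(s)\,ds\\
&+\varphi_q(x,\lambda)\int_x^1\psi_q(s,\bar\lambda)^*f(s)\,ds .
\end{align*}
This yields self-adjointness, compactness, and norm continuity of the resolvent with respect to $u_q$. The last two terms are entire, so taking residues gives the projectors.

For non-real $\lambda$, the solution $\chi:=\psi_q+\varphi_qm_q$ satisfies the boundary condition at $1$. Hence \eqref{Lag} gives
\[
\Im m_q(\lambda)=\Im\lambda\int_0^1\chi^*\chi,\qquad
\alpha_j\int_0^1\varphi_q(\cdot,\lambda_j)^*\chi=\frac{\alpha_j}{\lambda_j-\lambda}.
\]
Parseval's identity for $\chi$ now proves \eqref{Imm}.
\end{proof}

In particular, $f\mapsto\Phi_q(\cdot)^*f$ is a unitary map of $\mathbb H$ onto $L_2(\mu^{\fa_q})$.

\subsection{Estimates of solutions}

The following Fourier-side analogue of Young's inequality for Stieltjes integrals replaces the usual $L_1$ estimates.

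\begin{lemma}\label{Lprod}
Let $J=[a,b]$ with $b-a\le\eps\le1$. Let $f,v\in L_2$ be matrix functions supported in $J$, and put $V(x):=\int_a^xv$. Then
\[
\sup_J|V|\le C\eps^\eta[v],\qquad
|\widehat{fV}|\le C\eps^\eta[v]\,\cM_\rho\widehat f,\qquad
[fV]\le C\eps^\eta[f][v].
\]
\end{lemma}

\begin{proof}
On $J$ we have $V=k*v$ with $k:=1_{(0,\eps)}$. Since $|\widehat k(\xi)|\le\min(\eps,1/|\xi|)$ and $\rho(1-\frac1{\rho t})=1+\rho\eta$,
\[
\bigl(|\widehat k(\xi)|\jb\xi^{1/(\rho t)}\bigr)^\rho\le C\min(\eps,1/|\xi|)^{1+\rho\eta}.
\]
The right side is even, decreases in $|\xi|$, and has integral $C\eps^{\rho\eta}$. H\"older's inequality therefore gives, for any $F$,
\[
\int|F(\lambda-\xi)|\,|\widehat k(\xi)|\,|\widehat v(\xi)|\,d\xi\le C\eps^\eta[v]\,\cM_\rho F(\lambda).
\]
The choices $F=1$ and $F=\widehat f$ give the first two estimates. The third follows because $\cM_\rho$ is bounded on $\bY$.
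\end{proof}

For $q\in\mathfrak Q$ and real $\lambda$, the substitution $y=u_0z$ turns the Dirac equation into
\begin{equation}\label{zeq}
z'=Bz,\qquad B:=\begin{pmatrix}0&-ie^{-2i\lambda x}q\\ ie^{2i\lambda x}q^*&0\end{pmatrix}.
\end{equation}
Here $[B_J]\le2[q_J]$ and $\cM_\rho\widehat B(0)\le2\cM_\rho\widehat q(\lambda)$. Let $z,\tilde z$ be solutions for $q,\tilde q$. On $J=[a,b]$ we have
\[
z'=Bz(a)+B\int_a^xz',\qquad (z-\tilde z)'=(B-\tilde B)\tilde z+B(z-\tilde z).
\]
Apply Lemma \ref{Lprod} to these identities and absorb the small terms. We find $c_*>0$ such that, if $b-a\le\eps\le1$ and $\eps^\eta\max([q_J],[\tilde q_J])\le c_*$, then
\begin{equation}\label{loc}
\begin{aligned}
{}[z'_J]&\le C[q_J]\,|z(a)|,\\
[z'_J-\tilde z'_J]&\le C[q_J-\tilde q_J]\,|\tilde z(a)|+C[q_J]\,|z(a)-\tilde z(a)| .
\end{aligned}
\end{equation}

\begin{proposition}\label{Psol}
Every $q\in\QX$ is regular. If $q,\tilde q\in\mathfrak Q\cup\QX$ and $[q],[\tilde q]\le R$, then:
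\begin{itemize}
\item[$(i)$] $|u_q(x,\lambda)-u_{\tilde q}(x,\lambda)|\le Ce^{x|\Im\lambda|}[q-\tilde q]$ for $x\in[0,1]$, $\lambda\in\mathbb C$;
\item[$(ii)$] for real $\lambda$ and complex $|w|\le10$,
\[
|(u_q-u_{\tilde q})(1,\lambda+w)|\le C\cM\bigl(\cM_\rho(\widehat q-\widehat{\tilde q})+[q-\tilde q]\,\cM_\rho\widehat q\,\bigr)(\lambda);
\]
\item[$(iii)$] for $f\in\mathbb H$, the function $\lambda\mapsto\Phi_q(\bar\lambda)^*f$ belongs to $\PW$ and has norm at most $C\|f\|$.
\end{itemize}
\end{proposition}

\begin{proof}
First let $q,\tilde q\in\mathfrak Q$, and put $Z:=u_0^{-1}u_q$, $\tilde Z:=u_0^{-1}u_{\tilde q}$. Since $[q_J]\le C[q]$ for every $J$, we can cover $[0,1]$ by a bounded number of intervals on which \eqref{loc} applies. Uniformly in real $\lambda$, this gives
\[
\sup|Z|+[Z']\le C,\qquad \sup|Z-\tilde Z|+[Z'-\tilde Z']\le C[q-\tilde q].
\]
As $u_q(x,\cdot)$ has exponential type at most $x$, the Phragm\'en--Lindel\"of principle gives $(i)$.

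Next, $(Z-\tilde Z)(1)=\int_0^1(B-\tilde B)\tilde Z+\int_0^1B(Z-\tilde Z)$. By the second estimate of Lemma \ref{Lprod} at frequency zero, its norm is at most
\[
C\cM_\rho(\widehat q-\widehat{\tilde q})(\lambda)+C[q-\tilde q]\,\cM_\rho\widehat q(\lambda).
\]
Lemma \ref{LA}$(iii)$ turns this into $(ii)$. The same estimate of Lemma \ref{Lprod}, applied to $\int_0^1f^*u_0Z$, gives
\[
|\Phi_q(\lambda)^*f|\le C\cM_\rho\widehat f(\lambda/2)+C\cM_\rho\widehat f(-\lambda/2).
\]
Since $\rho<2$, the operator $\cM_\rho$ is bounded on $L_2$, and $(iii)$ follows.

For $q\in\QX$, Lemma \ref{LA}$(iv)$ shows that $\widehat{q^{(N)}}\to\widehat q$ in $\bY$ and uniformly. So $q$ is regular by $(i)$, and all three estimates pass to the limit.
\end{proof}

\subsection{Description of the spectral data: the necessity part}\label{nec}

Let $q\in\QX$ with $\|q\|_X\le R$, and let $\fa=\fa_q$.

\subsubsection{The condition $(A_1)$}

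Put $D_n:=\sup_{|\lambda-\pi n|\le5}|(u_q-u_0)(1,\lambda)|$. Proposition \ref{Psol}$(ii)$ gives $\|(D_n)\|_X\le C\|q\|_X$. We prove that $d_n\le CD_n$, whence
\begin{equation}\label{dest}
\|d(\fa_q)\|_X\le C\|q\|_X .
\end{equation}

By \eqref{Lag} and Proposition \ref{Psol}$(i)$, both $u_q$ and $u_q^{-1}$ are bounded in the strip $|\Im\lambda|\le1$. Let $\varphi_1,\varphi_2$ be the blocks of $\varphi_q(1,\lambda)$. For $\Im\lambda=1$, identity \eqref{Lag} gives
\[
|\varphi_2v|^2-|\varphi_1v|^2=2\|\Phi_q(\lambda)v\|^2\ge c|v|^2 .
\]
Since $s_q=\varphi_1-U\varphi_2$, we get
\begin{equation}\label{sinv}
|s_q(\lambda)^{-1}|\le C,\qquad\Im\lambda=1 .
\end{equation}
Now \eqref{Imm} shows that $|\mu^\fa(\Delta_n)|\le C$. Each eigenprojector has trace at least $1$, so $\tr\alpha_j\ge c$. Hence $\Delta_n$ contains at most $C$ eigenvalues, and $d_n\le C$. It remains to consider those $n$ for which $D_n$ is below a small constant.

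We have $s_0(\lambda)=\sqrt2\,i\sum_ke^{i\gamma_k}\sin(\lambda-\gamma_k)P_k$. If $\lambda_j\in\Delta_{n,k}$, then $s_q(\lambda_j)$ is singular, which forces $|\lambda_j-\zeta_{n,k}|\le CD_n$. Take a circle of small fixed radius about $\zeta_{n,k}$. For small $D_n$ it encloses exactly the eigenvalues in $\Delta_{n,k}$, and on it $|m_q-m_0|\le CD_n$. Integration over this circle gives $|P_k-\mu^\fa(\Delta_{n,k})|\le CD_n$. Thus $d_n\le CD_n$.

\subsubsection{The condition $(A_2)$}

For the potentials $\tau q$, $0\le\tau\le1$, Proposition \ref{Psol}$(ii)$ bounds $D_n$ by a single sequence from $X\subset c_0$. So for large $N$ the endpoints of $\bigcup_{|n|\le N}\Delta_n$ are eigenvalues of none of the operators $T_{\tau q}$. The spectral projector of $T_{\tau q}$ for this interval is then norm continuous in $\tau$. Its rank is constant and equals $(2N+1)r$ at $\tau=0$. Since $\rank\alpha_j$ is the multiplicity of $\lambda_j$, this is $(A_2)$.

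\subsubsection{The Krein accelerant}

For any $\fa$ satisfying $(A_1)$, put $h_\fa:=\mathcal Pg_\fa$. We abbreviate $g_{\fa_q}$ and $h_{\fa_q}$ to $g_q$ and $h_q$.

\begin{lemma}\label{Lh}
Let $\|d(\fa)\|_X\le R$. Then $g_\fa$ is bounded, vanishes at infinity, and $\|g_\fa\|_\bX\le C\|d(\fa)\|_X$. Moreover, $h_\fa=h_\fa^*$ and
\begin{equation}\label{form}
\int F^*\,d\mu^\fa F=\frac1\pi\int F^*(I+h_\fa)F\,d\lambda,\qquad F\in\PW .
\end{equation}
\end{lemma}

\begin{proof}
The function $\tau\mapsto(1+(\lambda-\tau)^2)^{-1}$ and its derivative are $O(\jb{\lambda-\pi n}^{-2})$ on $\Delta_n$. Hence $|g_\fa(\lambda)|\le C\sum_nd_n\jb{\lambda-\pi n}^{-2}$. This gives the claims on $g_\fa$, because convolution with $\jb n^{-2}$ is bounded on $X$ (Appendix \ref{app}).

Let $\Psi=\widehat\phi$ with scalar $\phi\in C_c^\infty(-1,1)$. The operator $\mathcal P$ multiplies $\phi$ by $e^{2|x|}$, and convolution with $(1+\lambda^2)^{-1}$ multiplies it by $\pi e^{-2|x|}$. Since $\mathcal P\Psi=O(\lambda^{-2})$, Fubini's theorem gives
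\[
\int\Psi h_\fa\,d\lambda=\int(\mathcal P\Psi)g_\fa\,d\lambda=\pi\int\Psi\,d(\mu^\fa-\mu^{\fa_0}).
\]
By Poisson summation, $\int\Psi\,d\mu^{\fa_0}=\frac1\pi I\int\Psi\,d\lambda$. This proves \eqref{form} for $F=\widehat f$ with $f\in C_c^\infty(-\frac12,\frac12)$. Such $F$ are dense in $\PW$. Both sides are continuous on $\PW$, because $h_\fa$ and $\mu^\fa(\Delta_n)$ are bounded and
\begin{equation}\label{PP}
\sum_n\sup_{\Delta_n}(|F|^2+|F'|^2)\le C\|F\|^2
\end{equation}
by the Plancherel--P\'olya inequality.
\end{proof}

By \eqref{Imm}, $g_q(\lambda)=\Im(m_q-m_0)(\lambda+i)$. So \eqref{sinv} and Proposition \ref{Psol}$(ii)$ give, for $q,\tilde q\in\QX$ with $\|\widehat q\|_\bZ,\|\widehat{\tilde q}\|_\bZ\le R$,
\begin{equation}\label{fwd}
\|h_q-h_{\tilde q}\|_\bZ\le C\|g_q-g_{\tilde q}\|_\bZ\le C\|\widehat q-\widehat{\tilde q}\|_\bZ .
\end{equation}

From now on, $z_1,z_2$ are defined by $\sqrt2\,\varphi_q=(e^{i\lambda x}z_1,\ e^{-i\lambda x}z_2)^\top$. Thus $z=(z_1,z_2)^\top$ solves \eqref{zeq} with $z(0)=(I,I)^\top$. The following facts are contained in \cite[Theorem 1.4, Lemma 3.3 and the proof of Theorem 3.1]{MP}.

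\begin{proposition}[\cite{MP}]\label{PMP}
Every $q\in\mathfrak Q$ equals $\Theta(H)$ for some accelerant $H$. If $H$ is an accelerant, $H^\sharp(x):=H(-x)$ and $q=\Theta(H)$, then
\[
z_1=I+\int_0^xR_H(x,x-s)e^{-2i\lambda s}ds,\qquad
z_2=I+\int_0^xR_{H^\sharp}(x,x-s)e^{2i\lambda s}ds .
\]
Moreover, $\Phi_q=(\mathscr I+\mathscr K)\Phi_0$ for a Volterra operator $\mathscr K$ with lower triangular kernel, and
\[
(\mathscr I+\mathscr K)(\mathscr I+\mathscr F_H)(\mathscr I+\mathscr K^*)=\mathscr I,\qquad
\mathscr F_H:=\frac1\pi\int\Phi_0(\lambda)\widehat H(\lambda)\Phi_0(\lambda)^*\,d\lambda .
\]
\end{proposition}

For $q\in\mathfrak Q$, it follows that $f\mapsto\Phi_q(\cdot)^*f$ maps $\mathbb H$ onto $\PW$. The form $\frac1\pi\int F^*(I+h)F$ takes the value $\|f\|^2$ at $F=\Phi_q(\cdot)^*f$ for two choices of $h$. One is $h=\widehat H$, by the factorization. The other is $h=h_q$, by Parseval's identity and \eqref{form} with $X=\ell_2$. Both functions are Fourier transforms of elements of $L_2(-1,1)$, and such an element is determined by the form. Therefore
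\begin{equation}\label{hH}
h_{\Theta(H)}=\widehat H .
\end{equation}

\subsubsection{The condition $(A_3)$}

Condition $(A_3)$ says that no non-zero $F\in\PW$ vanishes in $L_2(\mu^\fa)$. It therefore follows from the bound
\begin{equation}\label{kap}
\varkappa(\fa_q)\ge c\qquad\text{for }q\in\QX,\ \|q\|_X\le R .
\end{equation}
If $q$ is a trigonometric polynomial, every $F\in\PW$ has the form $\Phi_q(\cdot)^*f$. Then $\int F^*d\mu^{\fa_q}F=\|f\|^2\ge c\|F\|^2$ by Proposition \ref{Psol}$(iii)$. For general $q$, \eqref{fwd} shows that $h_{q^{(N)}}\to h_q$ in $\bY$, hence uniformly. So \eqref{kap} passes to the limit by \eqref{form}.

This proves the necessity part of Theorem \ref{T1}. Estimates \eqref{dest}, \eqref{fwd} and \eqref{kap} also prove Theorem \ref{T3}$(i)$.

\section{Inverse spectral problem}

\subsection{Estimates for the Krein equation}

Let $\mathfrak H(R,\varkappa_0)$ be the set of accelerants $H$ such that $h=\widehat H$ satisfies
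\begin{equation}\label{class}
\|h\|_\bY\le R,\qquad \int F^*(I+h)F\,d\lambda\ge\varkappa_0\int|F|^2d\lambda\quad(F\in\PW).
\end{equation}
Then $\|h\|_\infty\le C$. Multiplying $F$ by an exponential, we see that the second inequality holds for all $F\in\Pi_JL_2$ whenever $J$ has length at most $1$. We may assume $\varkappa_0\le1$, so that $0\in\mathfrak H(R,\varkappa_0)$.

\begin{lemma}\label{Lres}
Let $H\in\mathfrak H(R,\varkappa_0)$, and let $\Pi=\Pi_J$ with $J$ of length at most $1$. If $V,G\in L_2(\mathbb R)$ and $V+\Pi(hV)=\Pi G$, then $\|V\|_\infty\le C\|G\|_\bY$.
\end{lemma}

\begin{proof}
We may work with columns. For any $W\in L_2$, \eqref{class} gives $\varkappa_0\|\Pi W\|_2\le\|W+h\Pi W\|_2$. Hence
\begin{equation}\label{coer}
\|W\|_2\le C\|W+h\Pi W\|_2 .
\end{equation}
Take $W:=G-hV$, so that $V=\Pi W$ and $W+h\Pi W=G$. Fix $\lambda\in\mathbb R$ and $L\ge1$. Put $\sigma:=(1-\eta)/2<\frac12$ and $\omega(\xi):=(L+|\xi-\lambda|)^{-\sigma}$. Then
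\[
\omega W+h\Pi(\omega W)=\omega G+\mathscr E(\omega W),
\]
where the kernel of $\mathscr E$ is bounded by
\[
|h(\xi)|\,\frac{|1-\omega(\xi)/\omega(\xi')|}{\pi|\xi-\xi'|}.
\]
With $v:=|\xi-\xi'|/(L+|\xi-\lambda|)$ we have $|1-\omega(\xi)/\omega(\xi')|\le\min(v,v^\sigma)$. Since $\sigma<\frac12$, the function $\min(v,v^\sigma)^2v^{-2}$ is integrable on $(0,\infty)$. By Lemma \ref{LA}$(ii)$, the Hilbert--Schmidt norm of $\mathscr E$ therefore satisfies
\[
\|\mathscr E\|_{\rm HS}^2\le C\int\frac{|h(\xi)|^2\,d\xi}{L+|\xi-\lambda|}
\le CL^{-\eta}\int|h(\xi)|^2\jb{\xi-\lambda}^{\eta-1}d\xi\le CL^{-\eta}.
\]
Apply \eqref{coer} to $\omega W$ and choose $L$ large, independently of $\lambda$ and $J$. We obtain $\|\omega W\|_2\le C\|\omega G\|_2\le C\|G\|_\bY$. Finally,
\[
|V(\lambda)|\le C\int|W(\xi)|\jb{\xi-\lambda}^{-1}d\xi\le C\|\omega W\|_2,
\]
again because $\sigma<\frac12$.
\end{proof}

\begin{proposition}\label{Pmain}
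Let $H,\tilde H\in\mathfrak H(R,\varkappa_0)$ have Fourier transforms $h,\tilde h$ with $\|h\|_\bZ,\|\tilde h\|_\bZ\le R$. Then $q:=\Theta(H)$ and $\tilde q:=\Theta(\tilde H)$ satisfy
\[
\|\widehat q-\widehat{\tilde q}\|_\bZ\le C\|h-\tilde h\|_\bZ .
\]
\end{proposition}

\begin{proof}
Throughout, $\lambda$ is real.

\emph{Step 1: the solutions.} Take Fourier transforms in \eqref{Krein}, for $H$ and for $H^\sharp$, and pass to adjoints. By Proposition \ref{PMP}, for fixed $x$,
\[
z_1^*-I=-\Pi_{(-x,0)}(hz_1^*),\qquad z_2^*-I=-\Pi_{(0,x)}(hz_2^*).
\]
Lemma \ref{Lres} with $G=-h$ gives $|z|\le C$. Subtracting the equations for $\tilde z$, we get for $k=1,2$, with the corresponding projector $\Pi$,
\[
(z_k-\tilde z_k)^*+\Pi\bigl(h(z_k-\tilde z_k)^*\bigr)=-\Pi\bigl((h-\tilde h)\tilde z_k^*\bigr).
\]
Apply Lemma \ref{Lres} again, and then use the boundedness of $\Pi$ on $\bZ$. Uniformly in $x$,
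\begin{equation}\label{zdiff}
\|(z-\tilde z)(x,\cdot)\|_\infty\le C\|h-\tilde h\|_\bY,\qquad
\|(z-\tilde z)(x,\cdot)\|_\bZ\le C\|h-\tilde h\|_\bZ .
\end{equation}

We also claim that
\begin{equation}\label{zinv}
|z_2(x,\lambda)^{-1}|\le C .
\end{equation}
Let $\varphi=\varphi_q$. Identity \eqref{Lag} gives $\varphi^*\vartheta\varphi=0$, so $|z_1v|=|z_2v|=|\varphi v|$. It also gives $\varphi^*\vartheta\,\partial_\lambda\varphi=\int_0^x\varphi^*\varphi$. By Proposition \ref{PMP}, $\|(\mathscr I+\mathscr K)^{-1}\|^2\le1+\|h\|_\infty\le C$. Since $\mathscr K$ is lower triangular, it follows that
\[
x|v|^2=\int_0^x|\varphi_0v|^2\le C\int_0^x|\varphi v|^2\le C\,|\varphi(x,\lambda)v|\,|\partial_\lambda\varphi(x,\lambda)v| .
\]
Bernstein's inequality gives $|\partial_\lambda\varphi(x,\lambda)|\le Cx$. This proves \eqref{zinv} for $x>0$, and $z_2(0)=I$.

\emph{Step 2: a bound on short intervals.} Let $J=[a,b]\subset[0,1]$ with $b-a\le\eps$. Integration of the first row of \eqref{zeq} gives
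\begin{equation}\label{key}
\widehat{q_J}(\lambda)z_2(a)=i(z_1(b)-z_1(a))-\int_Je^{-2i\lambda x}q(x)(z_2(x)-z_2(a))\,dx .
\end{equation}
Suppose that $\eps^\eta[q_J]\le c_*$. By \eqref{loc} and Lemma \ref{Lprod}, the integral is at most $C\eps^\eta[q_J]\cM_\rho\widehat{q_J}(\lambda)$. Using \eqref{zinv}, and \eqref{zdiff} with $\tilde H=0$, we get
\[
[q_J]\le C_1+C_2\eps^\eta[q_J]^2 .
\]
Choose $\eps$ with $2C_1\eps^\eta\le c_*$ and $4C_1C_2\eps^\eta<1$. Then $[q_J]$ cannot equal $2C_1$. It is continuous in $b$ by Lemma \ref{LA}$(ii)$, and it vanishes at $b=a$. Hence $[q_J]<2C_1$ on every interval of length at most $\eps$. The same holds for $\tilde q$.

\emph{Step 3: the difference.} Put
\[
F:=|\widehat{q_J}-\widehat{\tilde q_J}|,\qquad S:=|(z-\tilde z)(a,\cdot)|+|(z-\tilde z)(b,\cdot)|.
\]
Subtract \eqref{key} for $\tilde q$ from \eqref{key} for $q$. The difference of the integrals is
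\[
\int_Je^{-2i\lambda x}(q-\tilde q)(z_2-z_2(a))\,dx+\int_Je^{-2i\lambda x}\tilde q\,\Bigl(\int_a^x(z_2-\tilde z_2)'\Bigr)dx .
\]
Lemma \ref{Lprod}, together with \eqref{loc}, \eqref{zdiff} and \eqref{zinv}, gives the pointwise bound
\[
F\le CS+C\eps^\eta\cM_\rho F+C\bigl(\|h-\tilde h\|_\bY+\eps^\eta\|F\|_\bY\bigr)\cM_\rho\widehat{\tilde q_J}.
\]
The constants stay the same when $\eps$ is decreased. Take $\bY$-norms, which are finite. For small $\eps$ we obtain $\|F\|_\bY\le C\|h-\tilde h\|_\bY$. This settles the case $\bZ=\bY$ on $J$. It also shows that
\[
F\le G+\beta\cM_\rho F,\qquad G:=CS+C\|h-\tilde h\|_\bY\,\cM_\rho\widehat{\tilde q_J},\qquad\beta:=C\eps^\eta .
\]

Now let $\bZ=\bX$. Decrease $\eps$ so that $\beta\max(1,\|\cM_\rho\|_{\bX\to\bX})\le\frac12$. Since $F$ is bounded, iteration gives $F\le\sum_{j\ge0}\beta^j\cM_\rho^jG$, and hence $\|F\|_\bX\le2\|G\|_\bX$. When $\tilde H=0$, this and \eqref{zdiff} give $\|\widehat{q_J}\|_\bX\le C\|h\|_\bX\le C$. By symmetry, $\|\widehat{\tilde q_J}\|_\bX\le C$ in general. Therefore $\|F\|_\bX\le C\|h-\tilde h\|_\bX$.

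Summing over a partition of $[0,1]$ into $\lceil1/\eps\rceil$ intervals completes the proof.
\end{proof}

\subsection{Construction of the potential}

\begin{lemma}\label{Lfred}
Let $\fa$ satisfy $(A_1)$ and $(A_2)$. Then the restriction map $E_\fa:\PW\to L_2(\mu^\fa)$ is Fredholm of index zero. Under $(A_3)$ it is bijective, and $\varkappa(\fa)>0$. If $r=1$, then $(A_3)$ holds automatically.
\end{lemma}

\begin{proof}
The map $E_{\fa_0}$ is unitary, by the theory of Fourier series. For large $|n|$, the matrix $\mu^\fa(\Delta_{n,k})$ is close to $P_k$. So $\sum_{\lambda_j\in\Delta_{n,k}}\rank\alpha_j\ge\rank P_k$, and $(A_2)$ forces equality.

For these $n$, send $v\in\Ran P_k$ to the constant function $v$ in $L_2(\mu^\fa|_{\Delta_{n,k}})$. This map is nearly isometric and acts between spaces of equal dimension. The remaining parts of $L_2(\mu^{\fa_0})$ and $L_2(\mu^\fa)$ have the same finite dimension by $(A_2)$; choose any isomorphism between them. Together these maps form an invertible operator $W:L_2(\mu^{\fa_0})\to L_2(\mu^\fa)$.

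For large $|n|$, the part of $(E_\fa-WE_{\fa_0})F$ on $\Delta_{n,k}$ is $F-P_kF(\zeta_{n,k})$. Its norm is at most $Cd_n^{1/2}\sup_{\Delta_n}(|F|+|F'|)$. Since $d_n\to0$, \eqref{PP} shows that $E_\fa-WE_{\fa_0}$ is compact. This proves the first claim. The second follows because $(A_3)$ means that $E_\fa$ is injective.

Let $r=1$, and suppose that $0\ne F\in\ker E_\fa$. Dividing $F$ by a power of $\lambda-\lambda_j$ gives a function in $\PW$ that vanishes at all the points $\lambda_i$ except $\lambda_j$. So $E_\fa$ has dense range and is onto. This contradicts the index being zero.
\end{proof}

\begin{proposition}\label{Pcon}
Let $\|d(\fa)\|_X\le R$ and $\varkappa(\fa)\ge\varkappa_0$. For large $N$ the function \eqref{HN} is an accelerant, and $\|\Theta(H_N)\|_X\le C\|d(\fa)\|_X$. There is $q\in\QX$ with
\[
[\Theta(H_N)-q]\to0,\qquad h_q=h_\fa,\qquad\|q\|_X\le C\|d(\fa)\|_X .
\]
If $\tilde q$ is obtained in the same way from $\tilde\fa$ with the same bounds, then $\|q-\tilde q\|_X\le C\dist_X(\fa,\tilde\fa)$.
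\end{proposition}

\begin{proof}
We have $\widehat{H_N}=\mathcal P(1_{[-N,N]}g_\fa)$, so $\|\widehat{H_N}\|_\bX\le C\|d(\fa)\|_X$. By Lemmas \ref{Lh} and \ref{LA}, $\widehat{H_N}\to h_\fa$ in $\bY$ and uniformly. Then \eqref{form} shows that $H_N\in\mathfrak H(C,\varkappa_0/2)$ for large $N$.

By Proposition \ref{Pmain}, the potentials $\Theta(H_N)$ obey the stated bound in $\QX$ and form a Cauchy sequence for $[\cdot]$. Their Fourier coefficients therefore converge uniformly. By Lemma \ref{LA}$(iv)$, the limit $q$ lies in $\QX$, obeys the same bound, and $[\Theta(H_N)-q]\to0$. From \eqref{fwd} and \eqref{hH} we get $h_q=\lim\widehat{H_N}=h_\fa$.

Finally, Proposition \ref{Pmain} gives $\|\Theta(H_N)-\Theta(\tilde H_N)\|_X\le C\|g_\fa-g_{\tilde\fa}\|_\bX$ for large $N$. The Fatou property yields the last claim.
\end{proof}

\subsection{Description of the spectral data: the sufficiency part}

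Let $\fa$ satisfy $(A_1)$--$(A_3)$. Lemma \ref{Lfred} and Proposition \ref{Pcon} provide $q\in\QX$ with $h_q=h_\fa$. We show that $\fa_q=\fa$.

Let $\mathscr A:\mathbb H\to\PW$ be the map $f\mapsto\Phi_q(\cdot)^*f$. The operator $E_{\fa_q}\mathscr A$ is unitary by Lemma \ref{Lop}, and $E_{\fa_q}$ is bijective by Section \ref{nec} and Lemma \ref{Lfred}. So $\mathscr A$ is bijective. By \eqref{form}, $\|E_\fa F\|=\|E_{\fa_q}F\|$ for all $F\in\PW$. Since $E_\fa$ is onto, $E_\fa\mathscr A$ is unitary too. Consequently the operators
\[
\mathscr P_j:=\Phi_q(\lambda_j)\alpha_j\Phi_q(\lambda_j)^*,
\]
formed with the data $\fa$, are mutually orthogonal projectors with sum $\mathscr I$.

We now verify the boundary condition at $1$, by the argument of \cite[Theorem 3.2]{MP}. Let $y\in\Ran\mathscr P_j$. By \eqref{Lag} and orthogonality, $\alpha_i\varphi_q(1,\lambda_i)^*\vartheta y(1)=0$ for all $i$. Sum these equalities over $\lambda_i\in\Delta_{n,k}$, multiply by $(-1)^n$, and let $n\to\infty$. Since $d_n\to0$ and $D_n\to0$, we obtain
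\[
P_k\bigl(e^{-i\gamma_k}y_1(1)-e^{i\gamma_k}y_2(1)\bigr)=0,\qquad k=1,\dots,l.
\]
This means $y_1(1)=Uy_2(1)$. Hence $\Ran\mathscr P_j\subset\ker(T_q-\lambda_j)$.

As the $\mathscr P_j$ sum to $\mathscr I$, they are exactly the eigenprojectors of $T_q$, and the $\lambda_j$ are all its eigenvalues. Lemma \ref{Lop} and the injectivity of $\Phi_q(\lambda_j)$ identify $\alpha_j$ as the norming matrices. Theorem \ref{T1} is proved.

\subsection{Potential reconstruction: proof of Theorems \ref{T3} and \ref{T4}}

Suppose that $q,\tilde q\in\QX$ and $h_q=h_{\tilde q}$. By Proposition \ref{PMP}, \eqref{fwd}, \eqref{hH} and \eqref{kap}, all the partial sums $q^{(N)}$, $\tilde q^{(N)}$ come from accelerants in one class $\mathfrak H(R,\varkappa_0)$. Proposition \ref{Pmain} with $\bZ=\bY$ and \eqref{fwd} give
\[
[q^{(N)}-\tilde q^{(N)}]\le C\|h_{q^{(N)}}-h_{\tilde q^{(N)}}\|_\bY\to0 .
\]
So $q=\tilde q$. In particular, $q\mapsto\fa_q$ is injective, and the potential that Proposition \ref{Pcon} builds from $\fa_q$ is $q$ itself. That proposition now gives Theorem \ref{T3}$(ii)$ and Theorem \ref{T4}. Part $(i)$ of Theorem \ref{T3} was proved in Section \ref{nec}.

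\section{Sharpness: proof of Theorem \ref{T2}}

Here $r=1$, $U=1$, and $X$ satisfies the hypothesis of Theorem \ref{T2}. Identity \eqref{Lag} and Lemma \ref{Lop} remain available, since they hold for all regular potentials.

\subsection{The inclusion $X\subset c_0$}

We use three elementary facts.
\begin{itemize}
\item Weak convergence of potentials in $L_2$ implies locally uniform convergence of $u_q$, by Gronwall's inequality and the Arzel\`a--Ascoli theorem.
\item Multiplying a potential by $e^{2\pi iNx}$ replaces $s_q(\lambda)$ by $(-1)^Ns_q(\lambda-\pi N)$.
\item For $q\equiv\pi$ we have $s_q(\lambda)=\sqrt2\,i(\lambda-\pi)\nu^{-1}\sin\nu$ with $\nu^2=\lambda^2-\pi^2$. This function has no zeros in $\overline{\Delta_0}=[-\frac\pi2,\frac\pi2]$.
\end{itemize}

Suppose that $X\not\subset c_0$. Then $1_S\in X$ for some infinite set $S\subset\mathbb Z$. Given a trigonometric polynomial $p$, put $\tilde p:=p+\pi e^{2\pi iNx}$. As $|N|\to\infty$, we have, weakly in $L_2$,
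\[
\tilde p\rightharpoonup p,\qquad e^{-2\pi iNx}\tilde p\rightharpoonup\pi,\qquad e^{2\pi iNx}\tilde p\rightharpoonup0 .
\]
So for large $|N|$, the function $u_{\tilde p}$ is as close to $u_p$ as we like on a given compact set. Moreover, $s_{\tilde p}$ has no zero in $\overline{\Delta_N}$, and it has exactly one zero in $\overline{\Delta_{-N}}$, which is simple and interior. Because all zeros are real, Rouch\'e's theorem shows that these properties survive a small locally uniform change of $u_{\tilde p}$.

We can therefore choose $N_k\in S$ inductively, with $|N_k|$ growing so fast that $q:=\pi\sum_ke^{2\pi iN_kx}$ is regular and has exactly one eigenvalue in each set $\Delta_{N_k}\cup\Delta_{-N_k}$. Then $q\in\QX$, but $(A_2)$ fails. Hence $X\subset c_0$.

\subsection{The Hilbert transform}

The idea is to compare the norming constants at the two ends of the interval. Let $b\in X$ satisfy $0\le b_k\le\frac14$ and be supported in $k\ge1$ or in $k\le-1$. For $\epsilon=\pm1$ put
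\[
\lambda_n:=\pi n+\epsilon b_n,\qquad\alpha_n:=1 .
\]
These data satisfy $(A_1)$ and $(A_2)$, and they satisfy $(A_3)$ by the Kadets $\frac14$-theorem. So they belong to a regular $q\in\QX$.

The reflected potential $q^\flat(x):=\overline{q(1-x)}$ has coefficients $\overline{q_n}$, so it lies in $\QX$. The substitution $y\mapsto(y_2(1-x),y_1(1-x))^\top$ shows that it is regular and has the same eigenvalues. Write $\varphi_q(1,\lambda_n)=c_n\varphi_q(0,\lambda_n)$. The norming constants of $q^\flat$ are $\alpha_n^\flat=|c_n|^2\alpha_n$. Differentiation of \eqref{Lag} gives $1/\alpha_n=|c_n|\,|s_q'(\lambda_n)|/\sqrt2$. Hence $\alpha^\flat_n=2|s_q'(\lambda_n)|^{-2}$. Condition $(A_1)$ for $q^\flat$ now implies
\begin{equation}\label{logs}
(\log|s_q'(\lambda_n)|)_n\in X+\mathbb C,
\end{equation}
where $X+\mathbb C$ consists of the elements of $X$ plus constant sequences.

The function $s_q$ is of exponential type, and its zeros $\lambda_n$ are simple. Put $x_{nk}:=\frac{b_k-b_n}{\pi(k-n)}$ for $k\ne n$, and $x_{nn}:=0$. By Hadamard's theorem there is a real constant $\gamma$ such that
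\begin{align*}
\log\Bigl|\frac{s_q'(\lambda_n)}{s_q'(\lambda_0)}\Bigr|
&=\gamma\lambda_n+\lim_{K\to\infty}\sum_{|k|\le K}\bigl(\log(1+\epsilon x_{nk})-\log(1+\epsilon x_{0k})\bigr)\\
&=\gamma\lambda_n+\epsilon L_n-Q_n^\epsilon+Q_0^\epsilon .
\end{align*}
Here, with undefined fractions read as zero,
\[
L_n:=\frac1\pi\sum_kb_k\Bigl(\frac1{k-n}-\frac1k\Bigr),\qquad
Q_n^\epsilon:=\sum_k\bigl(\epsilon x_{nk}-\log(1+\epsilon x_{nk})\bigr)\ge0 .
\]
We have $L_n=O(\log(2+|n|))$, and $Q^\epsilon_n\to0$ because $b\in c_0$. So \eqref{logs} forces $\gamma=0$, and $\epsilon L-Q^\epsilon\in X+\mathbb C$ for both signs.

Adding these two relations gives $Q^++Q^-\in X+\mathbb C$. This sequence tends to zero, so it lies in $X$. Both terms are non-negative, so each lies in $X$. Therefore $L\in X+\mathbb C$.

Suppose that $b$ is supported in $k\ge1$; the other case is symmetric. As $n\to-\infty$, $\pi L_n$ decreases to $-\sum_kb_k/k$, so this sum is finite. Then $\pi L=-\sH b-\sum_kb_k/k$, and $(\sH b)_n\to0$ as $n\to-\infty$. It follows that $\sH b\in X$.

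Every element of $X$ is a linear combination of such sequences $b$ and of $1_{\{0\}}$. The sequence $\sH1_{\{0\}}$ is dominated by a multiple of $|\sH1_{\{1\}}|+1_{\{1\}}$. So $\sH$ maps $X$ into $X$. Its coordinate functionals are continuous by the Banach--Steinhaus theorem, and the closed graph theorem shows that $\sH$ is bounded. Theorem \ref{T2} is proved.

\appendix
\section{Spaces}\label{app}

Let $X$ be admissible. Define a lattice of functions on $\mathbb R$ by
\[
\|F\|_\bX:=\bigl\|(\|F\|_{L_2(J_n)})_n\bigr\|_X .
\]
It has the Fatou property. Let $\cM$ be the Hardy--Littlewood maximal operator, and put $\cM_\rho F:=(\cM|F|^\rho)^{1/\rho}$. For a bounded interval $J$, and for $p(x):=e^{2|x|}1_{(-1,1)}(x)$, set
\[
\Pi_JF:=\tfrac1\pi\widehat{1_J}*F,\qquad\mathcal PF:=\tfrac1\pi\widehat p*F .
\]
These operators multiply the inverse Fourier transform of $F$ by $1_J$ and by $p$. For $q\in\QX$ put $\widehat q(\lambda):=\sum_nq_n\widehat{1_{(0,1)}}(\lambda-\pi n)$, so that $\widehat q(\pi n)=q_n$.

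We use the following theorem of Rutsky \cite{Ru}. \emph{If the Hilbert transform is bounded on a Banach lattice $E$ of measurable functions on $\mathbb R$ with the Fatou property, then $\cM$ is bounded on $E$ and on its associate space $E'$.}

Convolution with $e^{i\tau m}/m$, $m\ne0$, is bounded on $X$ uniformly in $\tau$, because it is a modulation of $\sH$. We have $\int_0^{2\pi}(\pi-\tau)e^{i\tau m}d\tau=2\pi i/m$. Averaging in $\tau$ and using the Fatou property, we see that convolution with $\jb m^{-2}$ is bounded on $X$. In particular, the unit shifts are bounded.

Now consider the Hilbert transform of $F\in\bX$ on $J_n$. The contribution of $J_{n-1}\cup J_n\cup J_{n+1}$ is controlled by the $L_2$ theory. For the other intervals we use
\begin{equation}\label{ker}
\frac1{\lambda-\xi}=\frac1{\pi(n-k)}+O(|n-k|^{-2}),\qquad\lambda\in J_n,\quad\xi\in\overline{J_k}.
\end{equation}
So the Hilbert transform is bounded on $\bX$, and $\cM$ is bounded on $\bX$ and $\bX'$.

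This property improves itself in a standard way (cf. \cite{LP}). Indeed, $w:=\sum_{j\ge0}(2\|\cM\|)^{-j}\cM^j|F|$ is an $A_1$ weight that majorizes $|F|$ and has at most twice its norm. The reverse H\"older inequality gives $\cM_\rho w\le Cw$ for $\rho$ close to $1$. Fix $\rho\in(1,2)$ such that $\cM_\rho$ is bounded on $\bX$ and $\bX'$.

Since $X\subset c_0$, the norms $\|1_{J_n}\|_{\bX'}$ are bounded. Also $\cM_\rho1_{J_n}(\xi)\ge c\jb{\xi-\pi n}^{-1/\rho}$. Hence
\begin{equation}\label{Morrey}
\sup_\lambda\int|F(\xi)|\jb{\xi-\lambda}^{-1/\rho}d\xi\le C\|F\|_\bX .
\end{equation}
Put $t:=\rho/(\rho-1)$ and $\eta:=t^{-2}$, and define
\[
\|F\|_\bY:=\sup_\lambda\Bigl(\int|F(\xi)|^t\jb{\xi-\lambda}^{-1/\rho}d\xi\Bigr)^{1/t}.
\]

\begin{lemma}\label{LA}
\begin{itemize}
\item[$(i)$] The operators $\cM$, $\cM_\rho$, $\mathcal P$ and $\Pi_J$ are bounded on $\bX$ and $\bY$, uniformly in $J$.
\item[$(ii)$] We have $\|F\|_\bY^t\le C\|F\|_\infty^{t-1}\|F\|_\bX$ and $\|F\|_\bY^t\le\|F\|_\infty^{t-2}\|F\|_2^2$. Moreover,
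\[
\sup_\lambda\int|F(\xi)|^2\jb{\xi-\lambda}^{\eta-1}d\xi\le C\|F\|_\bY^2 .
\]
\item[$(iii)$] Let $F$ be entire, of exponential type at most $2$, and bounded on $\mathbb R$. Then $|F(\lambda+w)|\le C\cM F(\lambda)$ for real $\lambda$ and $|w|\le10$, and $\|F\|_\infty\le C\|F\|_\bY\le C\|F\|_\bX$. This applies to $\mathcal PG$ for $G\in\bX$ and to $\widehat q$ for $q\in\QX$.
\item[$(iv)$] The norms $\|q\|_X$ and $\|\widehat q\|_\bX$ are equivalent. If a bounded sequence in $\QX$ converges to $q$ uniformly in the Fourier coefficients, then $q\in\QX$ and the Fourier transforms converge to $\widehat q$ in $\bY$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The weights $\jb{\xi-\lambda}^{-1/\rho}$ belong to $A_1$ uniformly in $\lambda$, and $t>\rho$. So $\cM_\rho$ and the Hilbert transform are bounded on $\bY$ by the classical weighted inequalities \cite{HMW,Mu}. The operator $\Pi_J$ is a combination of two modulated Hilbert transforms. Since $\widehat p=e^2\widehat{1_{(-1,1)}}+O(\jb\xi^{-2})$, the operator $\mathcal P-e^2\Pi_{(-1,1)}$ is dominated by $C\cM$.

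$(ii)$ The first estimate follows from \eqref{Morrey}, and the second is immediate. The third is H\"older's inequality, since $1-\eta-\frac2{\rho t}=1-\frac2t+\eta>1-\frac2t$.

$(iii)$ We have $F=\widehat\phi*F/\pi$ for a fixed $\phi\in C_c^\infty$ equal to $1$ near $[-1,1]$. Hence $|F(\lambda+w)|\le C\int|F(\xi)|\jb{\xi-\lambda}^{-2}d\xi$. This is bounded by $C\cM F(\lambda)$, by $C\|F\|_\bY$, and by $C\|F\|_\bX$. It remains to use $(ii)$. The integral defining $\mathcal PG$ and the series defining $\widehat q$ converge absolutely by \eqref{Morrey}, and they give functions of the required kind.

$(iv)$ We have $\widehat{1_{(0,1)}}(\lambda-\pi k)=(1-e^{-2i\lambda})/(2i(\lambda-\pi k))$. So \eqref{ker} gives $\|\widehat q\|_\bX\le C\|q\|_X$. The converse follows from $(iii)$. By \eqref{Morrey}, applied to a step function, we have for every $L\ge2$
\[
\|\widehat q\|_\infty\le C\sup_\lambda\sum_k\frac{|q_k|}{\jb{\lambda-\pi k}}\le C\log L\,\sup_k|q_k|+CL^{-1/t}\|q\|_X .
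\]
The limit in the last claim lies in $\QX$ by the Fatou property. The displayed bound, applied to differences, gives uniform convergence of the Fourier transforms. Then $(ii)$ gives convergence in $\bY$.
\end{proof}

\end{document}
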